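\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\Map{\mathrm{Map}}
\def\St{\mathrm{St}}
\def\R{\mathbb{R}}
\def\Q{\mathcal{Q}}
\def\eps{\varepsilon}
\def\sset{\subseteq}
\def\defn#1{\emph{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The dynamical Tits alternative]{Big mapping class groups can fail the dynamical Tits alternative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the blooming Cantor tree, or any other uniformly self-similar
surface of infinite genus. We prove that every countable group acts on~$X$,
freely on the space of ends, in such a way that only its amenable subgroups
preserve a probability measure there. In particular, $\Map(X)$ has a finitely
generated torsion subgroup that preserves no probability measure on the ends.
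So the analogue of Margulis's alternative for the circle is false for $\Map(X)$.
We also realize the Bernoulli shift of every countably infinite group as its
action on the ends of a surface.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Allcock \cite{Allcock}, answering a question of Lanier and Loving \cite{LL},
showed that most big mapping class groups fail the Tits Alternative. The
homeomorphism group of the circle fails it too, but satisfies a dynamical
substitute, conjectured by Ghys and proved by Margulis \cite{Margulis}.
The natural version for a surface~$X$ uses its space of ends $E(X)$. We say that
$\Map(X)$ satisfies the \defn{dynamical Tits Alternative} if each of its
subgroups contains a nonabelian free group or preserves a Borel probability
measure on~$E(X)$. We show that this can fail, and that every nonamenable
countable group is a counterexample:

\begin{theorem}
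\label{ThmMain}
Let $X$ be a uniformly self-similar surface of infinite genus, for example the
blooming Cantor tree. Every countable group~$G$ has an action on~$X$ by
orientation-preserving diffeomorphisms, such that
\begin{enumerate}
\item $G$ acts freely on $X\cup E(X)$, and hence embeds in $\Map(X)$;
\item a subgroup of~$G$ preserves a probability measure on $E(X)$, or on
$X\cup E(X)$, if and only if it is amenable.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{CorMain}
Let $X$ be an infinite-genus surface with self-similar end space. Then $\Map(X)$
satisfies the dynamical Tits Alternative if and only if it fixes an end. If it
fixes no end, then it has a finitely generated subgroup of finite exponent that
preserves no probability measure on~$E(X)$.
\end{corollary}

Our method identifies the action on the ends exactly, so it also shows that
this action can be extremely complicated:

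\begin{theorem}
\label{ThmEnds}
Let $G$ be a countably infinite group. For each of the following properties,
$G$ has an action by diffeomorphisms on the blooming Cantor tree whose induced
action on the ends has that property.
\begin{enumerate}
\item\label{ItemBernoulli} It is conjugate to the shift action on $\{0,1\}^G$.
\item\label{ItemUniversal} It contains any given action of~$G$ on a Cantor set,
as a closed invariant subset.
\item\label{ItemExact} It is topologically amenable (provided $G$ has Yu's
property~A, which is necessary \cite{HR}).
\end{enumerate}
\end{theorem}

Surfaces in these statements are connected, orientable, second countable and
without boundary, and $\Map(X)$ is the group of isotopy classes of
orientation-preserving homeomorphisms. By the classification of surfaces
\cite{Richards}, an infinite-genus surface is determined by its end space
together with the subset of nonplanar ends. Homeomorphisms between subsets of
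end spaces will always respect nonplanarity. The \defn{blooming Cantor tree} is
the surface whose ends form a Cantor set and are all nonplanar. Following Mann
and Rafi \cite{MR}, an end space $E$ is \defn{self-similar} if, in every finite
clopen partition of~$E$, some part contains a clopen copy of~$E$. They show that
the maximal ends, which form a $\Map(X)$-invariant set, are then either a single
point or a Cantor set. In the second case an infinite-genus surface is called
\defn{uniformly self-similar}. There are uncountably many such surfaces
\cite{MT}.

There was good evidence for the dynamical alternative. Hurtado and Militon
\cite{HM} proved a form of it for smooth mapping class groups relative to the
ternary Cantor set. It holds for locally monotone homeomorphisms of compact
subsets of the line \cite{MM}, and for almost automorphisms of trees \cite{GV}.
It holds for actions on dendrites \cite{DM}, and on all regular curves
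\cite[Thm.~7.6]{SWY}. The last class consists of the continua that can be cut
into small pieces by finitely many points. The continuum $X\cup E(X)$ is a
two-dimensional analogue, with its ends cut apart by finitely many circles.

The known failures of the classical alternative are consistent with this
evidence. Allcock's groups are extensions of Grigorchuk's group by abelian
groups, so they are amenable. Aougab, Patel and Vlamis \cite{APV} showed that
every countable group acts on the blooming Cantor tree, by isometries of a
hyperbolic metric. Those actions are proper. An infinite finitely generated
torsion group has only one end, so it fixes an end of any surface on which it
acts properly. On the other hand, every nonamenable countable group acts on an
abstract Cantor set with no invariant measure \cite{GH}. The difficulty is to
make such a Cantor set into the end space of a surface on which the group acts.

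Our idea is to build the surface from the curves that separate its ends. We
start with a subshift, and ask for one circle for each elementary change of one
coordinate. As a point travels around this circle, the other coordinates should
run through all their possible values, each changing only finitely often. Each
change is a crossing with another circle, and the surface is obtained by plumbing
annuli at the crossings. For this to be possible, the subshift must be connected
by elementary changes. In Section~\ref{SecBlanks} we arrange this by using
several copies of it and allowing a few entries to be erased, which is too mild a
change to create an invariant measure. Section~\ref{SecCircles} finds the
circles as limits of Euler tours, Section~\ref{SecSurface} assembles the
surface, and Section~\ref{SecEnds} computes its ends. In Section~\ref{SecMain}
we deduce the results above and discuss what remains open. In particular, we do
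not settle the case of finite genus.

Several ingredients have precedents. Our walls are modeled on Sageev's
hyperplanes \cite{Sageev}. Euler tours in compactified infinite graphs appear in
\cite{DK} and \cite{EGP}. Subshifts encoding paradoxical decompositions appear in
\cite{Jeandel}, and a different notion of connectedness for subshifts is studied
in \cite{PS}.

\section{Subshifts with blanks}
\label{SecBlanks}

\noindent
Fix a countable group~$G$. A \defn{subshift} is a nonempty closed subset of
$A^G$, for a finite set~$A$, that is invariant under the action
$(gy)(h)=y(g^{-1}h)$. The input to our construction is a countable set $N$ of
\defn{layers}, and for each $n\in N$ a subshift $Y_n\sset A_n^G$ and an integer
$r_n\geq1$. We put
\[
Y=\prod_{n\in N}Y_n^{\,r_n},\qquad I=G\times N,
\]
and assume that $I$ is infinite. The individual factors $Y_n$ of~$Y$ are called
\defn{tracks}, so layer~$n$ has $r_n$ tracks. The elements of~$I$ are called
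\defn{sites}. The group $G$ permutes them freely. If $y\in Y$ and $i=(g,n)$, then
$y_i\in A_n^{r_n}$ denotes the list of values at~$g$ of the tracks in layer~$n$.

To the site $i=(g,n)$ we attach a finite graph $\Gamma_i$, depending only
on~$n$. Its vertices are the $r_n$-tuples with entries in $A_n\sqcup\{*\}$, having
at most one entry equal to the \defn{blank}~$*$. A vertex with no blank is
\defn{full}. Each full vertex~$v$ is joined by edges to the $r_n$ vertices
obtained by blanking one of its entries, and $\St(v)$ denotes the union of these
closed edges. We identify each edge with $[-1,1]$. Now define
\[
Z(y)=\prod_{i\in I}\St(y_i),\qquad
Z=\bigcup_{y\in Y}Z(y)\ \sset\ \prod_{i\in I}\Gamma_i ,
\]
and let $K$ be the set of points of~$Z$ whose coordinates are all vertices. So a
point of~$K$ is obtained from a point of~$Y$ by erasing at most one entry at each
site. Both $Z$ and~$K$ are $G$-invariant, and they are compact because $Y$ is.

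A \defn{pattern} on a finite set $F\sset I$ is an element $p$ of
$\prod_{i\in F}\Gamma_i$. It is a \defn{vertex pattern} if every $p_i$ is a vertex.
We say that $y\in Y$ \defn{fits} $p$ if $p_i\in\St(y_i)$ for all $i\in F$, and
that $p$ is \defn{admissible} if some $y$ fits it. The condition
$p_i\in\St(y_i)$ merely prescribes some entries of~$y_i$: the nonblank entries if
$p_i$ is a vertex, and all entries otherwise. Therefore:
\begin{equation}
\label{EqSplice}
\parbox{.82\textwidth}{If $y$ and $y'$ fit $p$, then so does the result of
replacing any one track of~$y$ by the corresponding track of~$y'$.}
\end{equation}

\begin{lemma}
\label{LemFiber}
Let $p$ be an admissible pattern on~$F$, and let $i\notin F$. The points of
$\Gamma_i$ that extend $p$ to an admissible pattern on $F\cup\{i\}$ form a
connected subgraph with at least one edge.
\end{lemma}

\begin{proof}
This set is the union of the stars $\St(y_i)$, over all $y$ that fit~$p$. Given
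two such points $y,y'$, replace the tracks of $y$ in the layer of~$i$ by those
of~$y'$, one at a time. By \eqref{EqSplice}, every stage fits~$p$. The full
vertices at~$i$ in consecutive stages differ in at most one entry, so their stars
meet.
\end{proof}

In particular $K$ has no isolated points, so it is a Cantor set. The next three
sections prove the following.

\begin{theorem}
\label{ThmRealize}
There is an action of~$G$ on the blooming Cantor tree~$B$ by
orientation-preserving diffeomorphisms, and a continuous equivariant map
$\Phi:B\cup E(B)\to Z$, which restricts to a homeomorphism $E(B)\to K$.
\end{theorem}

\section{A circle for each wall}
\label{SecCircles}

\noindent
A \defn{wall} at the site~$i$ is a pair $w=(i,e)$, where $e$ is an edge
of~$\Gamma_i$ whose midpoint is an admissible pattern on~$\{i\}$. We write $W_w$
for the set of points of~$Z$ whose $i$th coordinate is this midpoint and whose
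other coordinates are vertices. Each site has finitely many walls, and $G$
permutes the walls freely. So any choice concerning a single site or wall can be
made equivariantly, by making it for orbit representatives and translating. We
always do this.

A \defn{crossing} is a point $q\in Z$ with two coordinates that are midpoints of
edges, and all others vertices. It lies \defn{on} the two walls determined by
these midpoints. When one of these walls~$w$ is under discussion, the site of the
second is called the \defn{other site} of~$q$. Moving the coordinate at the other
site to the endpoint $\pm1$ of its edge gives a point $q^\pm\in W_w$.

For each site $i$, choose an enumeration $i^1,i^2,\dots$ of $I-\{i\}$, and put
$F_m(i)=\{i^1,\dots,i^m\}$. For each $m\geq1$, consider the finitely many
admissible patterns on $\{i\}\cup F_m(i)$ that have midpoints at $i$ and~$i^m$ and
vertices elsewhere. Extend each of them to a crossing, by using the coordinates of
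some $y$ that fits it. Let $\Q$ be the set of all crossings chosen in this way,
for all $i$ and~$m$. Then $\Q$ is $G$-invariant, and only finitely many of its
members have their midpoints at any given pair of sites. From now on,
``crossing'' means a member of~$\Q$.

Fix a wall $w=(i,e)$. A crossing on~$w$ has \defn{level} $l$ if its other site
is~$i^l$. For $m\geq0$ we define a finite graph $L_m(w)$. Its vertices are the
restrictions to $F_m(i)$ of the points of~$W_w$. It has one edge for each crossing
$q$ on~$w$ of level at most~$m$, joining the restrictions of $q^-$ and~$q^+$.

\begin{lemma}
\label{LemLinks}
If $m'\geq m$, then the vertices of $L_{m'}(w)$ that restrict to a given vertex of
$L_m(w)$ are connected to each other by edges of level greater than~$m$. In
particular, every $L_m(w)$ is connected.
\end{lemma}

\begin{proof}
Restriction defines a surjection $L_{l}(w)\to L_{l-1}(w)$, which collapses the
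edges of level~$l$ and is bijective on the remaining edges. By
Lemma~\ref{LemFiber} and the choice of~$\Q$, the preimage of each vertex is
connected. So the preimage of any connected subgraph is connected, and the first
claim follows by induction. For the second, note that $L_0(w)$ is a point.
\end{proof}

We will represent each crossing $q$ on~$w$ by two closed arcs $J^+_w(q)$ and
$J^-_w(q)$ in an oriented circle~$S_w$, all these arcs being pairwise disjoint. We
call them \defn{crossing arcs}, and write $R_w$ for the complement of their
interiors. Suppose $F\sset I$ is finite. The finitely many crossing arcs whose
other site lies in~$F$ are the \defn{$F$-arcs}. An \defn{$F$-gap} is a component
of the complement of their interiors. It is a closed arc, or all of~$S_w$ if there
are no $F$-arcs.

\begin{lemma}
\label{LemTour}
The crossing arcs can be placed so that there is a continuous surjection
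$c_w:R_w\to W_w$ with the following properties.
\begin{enumerate}
\item\label{ItemEndpoints} It sends the initial and final points of $J_w^+(q)$ to
$q^-$ and~$q^+$ respectively, and those of $J_w^-(q)$ to $q^+$ and~$q^-$.
\item\label{ItemConstant} For every finite $F\sset I$ and every $F$-gap~$J$, the
points of $c_w(J\cap R_w)$ all agree on~$F$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \defn{tour} of a finite connected graph is a cyclic ordering of its oriented
edges that forms a closed walk. So each edge is traversed once in each direction.
Tours exist by Euler's theorem. For $m\geq2$, deleting the level-$m$ edges from a
tour of $L_m(w)$ leaves a tour of $L_{m-1}(w)$. Each of these graphs has finitely
many tours, so K\"onig's lemma provides a compatible sequence of tours. Their union
is a cyclic ordering of all the oriented edges. Insert pairwise disjoint closed
arcs into a circle, one at a time, so as to realize this ordering. We let
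$J_w^+(q)$ correspond to the orientation from $q^-$ to~$q^+$.

Each $F_m(i)$-gap lies between two consecutive edges of the tour of $L_m(w)$, so it
determines a vertex of $L_m(w)$. A point $\theta\in R_w$ lies in one such gap for
each~$m$. The resulting vertices are compatible under restriction, so they define
a point $c_w(\theta)$ of the compact set~$W_w$. Property \eqref{ItemEndpoints} holds
by construction. For \eqref{ItemConstant}, choose $m$ with $F\sset\{i\}\cup F_m(i)$,
and note that traversing an edge of $L_m(w)$ changes only the coordinate at its
other site. Continuity follows from \eqref{ItemConstant}. Every vertex of every
$L_m(w)$ is visited by the tour, so the image of $c_w$ is dense in~$W_w$. It is also
compact, so $c_w$ is onto.
\end{proof}

We make one adjustment to these circles, to leave room for attaching tubes. A
\defn{half-gap} is a triple $(w,J,\eps)$, where $J\sset S_w$ is an $F$-gap for some
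finite~$F$, and $\eps=\pm1$. For $\theta\in R_w$, let $c_w^\eps(\theta)\in K$ be the
result of moving the midpoint coordinate of $c_w(\theta)$ to the endpoint~$\eps$. The
\defn{shadow} of the half-gap is the nonempty compact set
$c_w^\eps(J\cap R_w)\sset K$.

There are countably many shadows. So we can choose a countable $G$-invariant set
$D\sset K$ that meets every shadow and every nonempty intersection of two shadows.
For each half-gap $(w,J,\eps)$, and each $x\in D$ in its shadow, choose
$\theta\in J\cap R_w$ with $c_w^\eps(\theta)=x$. Blow up each of the countably many
chosen points of~$S_w$ to an interval in~$R_w$, on which $c_w$ is constant. This
affects neither Lemma~\ref{LemTour} nor the shadows. Inside each new interval choose
a smaller closed interval~$P$, disjoint from the crossing arcs. We call $(P,\eps)$ a
\defn{port}, and the constant value of $c_w^\eps$ on~$P$ is its \defn{label}. It
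belongs to the half-gap $(w,J,\eps)$ if $P\sset J$. We have arranged that
\begin{equation}
\label{EqPorts}
\parbox{.82\textwidth}{every half-gap has a port, and any two half-gaps whose
shadows meet have ports with the same label.}
\end{equation}

\section{Building the surface}
\label{SecSurface}

\noindent
For each wall $w$, let $A_w$ be the open annulus $S_w\times\R$, with the product
orientation. We write $t$ for its second coordinate. Identify the interior of each
crossing arc with~$\R$ by a smooth coordinate~$u$, which is increasing on the arcs
$J_w^+(q)$ and decreasing on the arcs~$J_w^-(q)$. The part of $A_w$ over this
interior is a copy of~$\R^2$ with coordinates $(u,t)$, which we call a \defn{strip}.

Whenever $q$ is a crossing on the walls $w$ and~$w'$, glue the strip over
$J_w^+(q)$ to the strip over $J_{w'}^-(q)$ by
\begin{equation}
\label{EqGlue}
(u,t)\longmapsto(t,u).
\end{equation}
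Do the same with $w$ and $w'$ exchanged. Let $B_0$ be the quotient of the disjoint
union of the~$A_w$ by these gluings. Note that entire strips are identified. This is
what allows infinitely many annuli to cross a single compact circle.

\begin{lemma}
\label{LemManifold}
$B_0$ is a Hausdorff, second countable, oriented smooth $2$-manifold, covered by the
open sets~$A_w$. The group $G$ acts on it by orientation-preserving diffeomorphisms.
\end{lemma}

\begin{proof}
The strips in an annulus are disjoint, so each point is glued to at most one other
point, which lies in a different annulus. The gluing maps are diffeomorphisms between
open sets. So the countably many $A_w$ embed as open subsets of~$B_0$. The map
\eqref{EqGlue} reverses the orientation of~$\R^2$, and exactly one of the two strips
has negatively oriented coordinates. So the gluings preserve orientation. They are
clearly equivariant.

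Two annuli are glued along only finitely many strips. So for the Hausdorff property
it suffices to show that the graph of each gluing map is closed in $A_w\times A_{w'}$.
Suppose that points $(u_k,t_k)$ of a strip converge in~$A_w$, and that their images
$(t_k,u_k)$ converge in~$A_{w'}$. Looking at second coordinates shows that $t_k$ and
$u_k$ both converge in~$\R$. So the two limits lie in the strips and are glued to each
other.
\end{proof}

Next we define $\Phi:B_0\to Z$. For $t\in\R$, let $\bar t$ be the nearest point of
$[-1,1]$. Let $w=(i,e)$ and $(\theta,t)\in A_w$. The $i$th coordinate of
$\Phi(\theta,t)$ is the point $\bar t$ of~$e$. If $\theta\in R_w$, then the remaining
coordinates are those of $c_w(\theta)$. If $\theta$ is interior to $J_w^\pm(q)$, then
they are those of~$q$, except that the midpoint at the other site is replaced by the
point $\bar u$ of the same edge.

For $j\neq i$, Lemma~\ref{LemTour} shows that the $j$th coordinate is constant over each
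$\{j\}$-gap, and is continuous over each of the finitely many closed $\{j\}$-arcs. So
$\Phi$ is continuous on~$A_w$. The definition respects \eqref{EqGlue}, so $\Phi$ is a
continuous equivariant map on~$B_0$.

Finally we attach tubes. For each ordered pair of ports with the same label, take
countably infinitely many copies of $S^1\times[0,1]$. We allow the two ports to be
equal. Each tube has two \defn{feet}, one assigned to each port. Number the feet assigned
to the ports of a wall~$w$ by $k=1,2,\dots$. If the $k$th foot is assigned to $(P,\eps)$,
then choose for it a smooth closed disk in
\[
\mathrm{int}(P)\times\{t: k<\eps t<k+1\}\ \sset\ A_w .
\]
These disks are pairwise disjoint and locally finite in~$A_w$. They meet no other
annulus, because ports avoid the crossing arcs. So the family of all such disks is
locally finite in~$B_0$. Remove their interiors and attach the tubes, respecting
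orientations. Since $G$ permutes the tubes freely, this can be done equivariantly.

We call the resulting manifold~$B$. On both feet of a tube, $\Phi$ is constant and equal
to the common label of the two ports. We extend $\Phi$ over the tube by this constant.

\section{The ends of the surface}
\label{SecEnds}

\noindent
Fix a site~$o$ and an integer $m\geq0$, and put $F=\{o\}\cup F_m(o)$ and $T=m+1$. Let
$C_m\sset B$ consist of what remains of $S_w\times[-T,T]$, for all walls $w$ at sites
in~$F$, together with the finitely many tubes having a foot in one of these sets. The
$C_m$ are compact and increasing, and every compact subset of~$B$ lies in one of them.

If the $i$th coordinate of $\Phi(x)$ is not a vertex, then $x\in S_w\times(-1,1)$ for some
wall $w$ at~$i$. So $B-C_m$ is the disjoint union of the open sets
\[
U_p=\{x\in B-C_m:\ \Phi(x)|_F=p\},
\]
where $p$ varies over the admissible vertex patterns on~$F$.

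\begin{lemma}
\label{LemComponents}
Each $U_p$ is connected and has infinite genus.
\end{lemma}

\begin{proof}
In this proof we use only the half-gaps $(w,J,\eps)$ for which $J$ is an $F$-gap. Remove
from $S_w$ the part $|u|\leq T$ of each $F$-arc, and let $J'$ be the component of the
remainder that contains~$J$. The \defn{piece} associated to the half-gap is the part of
$B-C_m$ lying in
\begin{align*}
J'\times\{t:\eps t>T\}&\qquad\text{if the site of $w$ lies in~$F$,}\\
J'\times\{t:\eps t\geq0\}&\qquad\text{otherwise.}
\end{align*}
It is obtained from the displayed product by deleting a locally finite family of disjoint
disks, so it is connected. Therefore it lies in a single~$U_p$. By
Lemma~\ref{LemTour}\eqref{ItemConstant}, $p$ is the restriction to~$F$ of every point of
its shadow. The set $U_p$ is the union of its pieces and of tubes attached to them.

Call two pieces \defn{linked} if their shadows meet. By \eqref{EqPorts}, linked pieces are
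joined by infinitely many tubes, all but finitely many of which avoid~$C_m$. So to prove
connectedness it suffices to join any two pieces of~$U_p$ by a chain of linked pieces. We do
this in three steps.

First, the shadows coming from walls at~$o$ cover~$K$. Indeed, if $x\in K\cap Z(y)$, then
$x_o$ is an endpoint of some edge $e$ of $\St(y_o)$. Moving $x_o$ to the midpoint of~$e$
gives a point of $W_{(o,e)}$, and $c_{(o,e)}$ is onto. It follows that $U_p$ contains a
piece, and that every piece is linked to a piece of a wall at~$o$.

Second, consider the pieces of $U_p$ that come from a single wall $w=(o,e)$. They all have the
same sign~$\eps$, determined by~$p_o$. Suppose they are not all joined by chains. Then we can
divide them into two nonempty classes, such that the unions $\Sigma_1,\Sigma_2$ of their
shadows are disjoint. These sets are compact and agree at~$o$. So their restrictions to
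$F_{m'}(o)$ are disjoint for some $m'>m$. Since $c_w$ is onto, these restrictions partition
the vertices of $L_{m'}(w)$ lying over $p|_{F_m(o)}$. By Lemma~\ref{LemLinks}, some crossing $q$
of level greater than~$m$ joins a vertex of one class to a vertex of the other. But $J_w^+(q)$
is not an $F$-arc, so both its endpoints lie in one $F$-gap. Hence both vertices come from a
single shadow, which is a contradiction.

Third, suppose that two walls $(o,e)$ and $(o,e')$ both have pieces in~$U_p$. Let $p^e$ and
$p^{e'}$ be the patterns obtained from~$p$ by moving $p_o$ to the midpoints of $e$ and~$e'$.
They are admissible, so some $y$ fits $p^e$ and some $y'$ fits~$p^{e'}$. We seek $x\in K$
extending~$p$, which remains in $Z$ when $x_o$ is moved to either midpoint. Such an $x$ lies in a
shadow of each wall, and so provides a link. If $p_o$ is full, then $y$ also fits $p^{e'}$, and
we take $x$ to be $p$ on~$F$ and $y$ elsewhere. Otherwise $p_o$ has a blank in some
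track~$\tau$, and $e,e'$ are two ways of filling it. Let $y''$ be $y$ with its track $\tau$
replaced by that of~$y'$. It has the entries prescribed by~$e'$ at~$o$, so it fits $p^{e'}$ by
\eqref{EqSplice}. Take $x$ to be $p$ on~$F$, and elsewhere to be $y$ with the track $\tau$ erased.
Moving $x_o$ to the midpoint of~$e$ gives a point of $Z(y)$, and moving it to the midpoint
of~$e'$ gives a point of $Z(y'')$. This proves that $U_p$ is connected.

Finally, any piece of $U_p$ has a port, and infinitely many tubes in~$U_p$ join that port to
itself. So $U_p$ has infinite genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmRealize}]
First take $m=0$. The sets $U_p$ and the walls at~$o$ correspond to the vertices and edges of a
graph, which is connected by Lemma~\ref{LemFiber}. What remains of the annulus of such a wall is
connected, and meets the two sets $U_p$ corresponding to its endpoints. The rest of~$C_0$
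consists of tubes attached to these annuli. So $B$ is connected.

By Lemma~\ref{LemComponents}, the components of $B-C_m$ correspond to the admissible vertex
patterns on $\{o\}\cup F_m(o)$, and each has infinite genus. Inclusion of components corresponds
to restriction of patterns. So the inverse limit $E(B)$ is identified with the Cantor set~$K$, and
every end is nonplanar. Thus $B$ is the blooming Cantor tree. If points of $B$ converge to the end
identified with $x\in K$, then their images under $\Phi$ converge to~$x$. So the identification
extends $\Phi$ continuously, and is therefore equivariant.
\end{proof}

\section{The main results}
\label{SecMain}

\noindent
It remains to choose the layers, and to pass from the blooming Cantor tree to other surfaces.

\begin{lemma}
\label{LemLayers}
For any countable group~$G$, the layers can be chosen so that $G$ acts freely on~$K$, and no
nonamenable subgroup of~$G$ preserves a probability measure on~$K$.
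\end{lemma}

\begin{proof}
For each $s\in G-\{1\}$ we use a layer with two tracks. Its subshift consists of the
$y\in\{1,2,3\}^G$ with $y(gs)\neq y(g)$ for all~$g$. This is nonempty because cycles and lines
are $3$-colorable. If $x\in K$ were fixed by~$s$, then in this layer it would have the same vertex
at $1$ and at~$s$. That vertex has a nonblank entry, contrary to the definition of the subshift.

For each finitely generated nonamenable subgroup~$H$ we use one more layer. By a standard
characterization of nonamenability \cite[Thm.~4.9.2]{CC}, there are a finite set $S\sset H$ and a
map $\varphi:H\to H$, such that $\varphi(h)\in hS$ for all~$h$, and every point has exactly two
preimages. The subshift consists of those $y\in S^G$ for which every point of~$G$ has exactly two
preimages under $g\mapsto g\,y(g)$. Copying $\varphi$ onto each left coset of~$H$ shows that it is
nonempty. We use $r=|S|+1$ tracks.

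For $x\in K$, let $a_s(g,x)$ be the number of entries equal to~$s$ in the vertex of~$x$ at~$g$ in
this layer. Before any erasing, each track has the entry~$s$ at $s^{-1}$ for exactly two values of
$s\in S$. At most one entry is erased at each of these $|S|$ sites. So for every $x\in K$,
\[
\sum_{s\in S}a_s(s^{-1},x)\ \geq\ 2r-|S|\ >\ r\ \geq\ \sum_{s\in S}a_s(1,x).
\]
But $a_s(s^{-1},x)=a_s(1,sx)$, so the two sums would have the same integral with respect to any
$H$-invariant probability measure. Hence there is no such measure.

Every nonamenable group has a finitely generated nonamenable subgroup, and we have used only
countably many layers. If $G$ is finite, then we add infinitely many arbitrary layers to make $I$
infinite.
\end{proof}

\begin{lemma}
\label{LemOtherSurfaces}
Let $X$ be a uniformly self-similar surface of infinite genus. Form $B'$ from $B$ by taking the
connected sum with a copy of~$X$ inside every tube. Then $B'$ is homeomorphic to~$X$.
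\end{lemma}

\begin{proof}
Write $E=E(X)$. By Lemma~\ref{LemComponents}, $E(B')$ consists of $K$ and one clopen copy of~$E$ for
each tube. The points of $K$ are nonplanar. They have a basis of neighborhoods indexed by the
sets~$U_p$, each consisting of the points of~$K$ extending~$p$ and the infinitely many copies of~$E$
belonging to tubes in~$U_p$.

We decompose $E$ in the same way. Its maximal ends form a Cantor set~$M$ of nonplanar ends, and every
clopen subset of~$E$ that meets~$M$ is homeomorphic to~$E$ \cite[\S2.2 and Lemma~2.8]{MT}. Fix a metric
on~$E$. Starting with $V_\emptyset=E$, choose clopen sets $V_\sigma$ meeting~$M$, indexed by the finite
binary words. We require that $V_{\sigma0}$ and $V_{\sigma1}$ be disjoint subsets of $V_\sigma$ of
diameter at most $2^{-|\sigma|}$, and that the rest of $V_\sigma$ also meet~$M$. Each set
$V_\sigma-(V_{\sigma0}\cup V_{\sigma1})$ is then a clopen copy of~$E$. The complement of all these copies
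is a Cantor set $K'\sset M$, and the $V_\sigma$ form a basis of neighborhoods for its points.

In each of $E(B')$ and $E$, collapse every one of these copies of~$E$ to a point. Each quotient is a
compact metrizable space, consisting of a Cantor set and a dense countable set of isolated points. Any
two such spaces are homeomorphic \cite{Pelczynski}. (Identify the Cantor sets, and assign to each isolated
point a nearest point of the Cantor set. Then match the isolated points back and forth, so that the points
assigned to the $k$th matched pair are within $1/k$ of each other.) Lift this homeomorphism by using any
homeomorphisms between corresponding copies of~$E$. The neighborhood bases above consist of unions of
fibers, so the lift is a homeomorphism $E(B')\to E$. It respects nonplanar ends, so the classification
of surfaces finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
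Apply Theorem~\ref{ThmRealize} to the layers from Lemma~\ref{LemLayers}. Since $G$ permutes the tubes
freely, we can form $B'$ equivariantly. By Lemma~\ref{LemOtherSurfaces} it is homeomorphic, hence
diffeomorphic, to~$X$. Extend $\Phi$ by a constant over each new summand and its ends. This gives a
continuous equivariant map $X\cup E(X)\to Z$. Now move every coordinate that is interior to an edge to the
full endpoint of that edge. The result is an equivariant Borel map $X\cup E(X)\to K$.

This map carries fixed points to fixed points, and invariant measures to invariant measures. So $G$ acts
freely, and no nonamenable subgroup preserves a probability measure on $X\cup E(X)$. An amenable subgroup
preserves one on the compact space~$E(X)$. The action on the ends is faithful and factors through $\Map(X)$,
so $G$ embeds in $\Map(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorMain}]
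If $\Map(X)$ fixes an end, then every subgroup preserves the point mass there. Otherwise $X$ has more than
one maximal end, so it is uniformly self-similar. Apply Theorem~\ref{ThmMain} to the free Burnside group of
rank~$2$ and odd exponent at least $665$. This group has no nonabelian free subgroup, and it is nonamenable
by Adyan's theorem \cite{Adyan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmEnds}]
By Theorem~\ref{ThmRealize}, it suffices to choose the layers so that $K$ has the required property. For
\eqref{ItemBernoulli}, use one layer, with one track and a one-letter alphabet~$\{a\}$. Then $K=\{a,*\}^G$.

For \eqref{ItemUniversal}, choose a sequence of finite clopen partitions that separates the points of the
given Cantor set. Let $Y_n$ be the subshift of itineraries with respect to the $n$th partition, and let
$r_n=1$. The itineraries define an equivariant embedding into $Y\sset K$.

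For \eqref{ItemExact}, fix a finite set $\Delta\sset G$ and $\delta>0$. Property~A provides a finite set
$S\sset G$, and probability measures $y(g)$ on~$S$, such that
\[
\|y(g)-h\cdot y(gh)\|_1\leq\delta\qquad\text{for all $g\in G$ and $h\in\Delta$.}
\]
By starting with a smaller $\delta$ and rounding, we may take all $y(g)$ in a finite set~$A$ of measures. The
displayed condition then defines a subshift of~$A^G$. We make it a layer with $r\geq2$ tracks, where
$4/r\leq\delta$. For $x\in K$, let $b(x)$ be the average of the nonblank entries at~$1$ in this layer.
Omitting one of $r$ probability measures changes their average by at most~$2/r$. So the continuous map $b$
satisfies $\|b(x)-h\cdot b(h^{-1}x)\|_1\leq2\delta$ for all $x\in K$ and $h\in\Delta$. Use a sequence of
such layers, with $\Delta$ exhausting~$G$ and $\delta\to0$. The existence of the resulting maps~$b$ is the
definition of topological amenability.
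\end{proof}

We close with the cases left open. Infinite genus is essential to our method. The tours for different walls
are chosen with no regard for each other, and nothing makes the plumbing planar, even before the tubes are
added. We do not know whether the dynamical Tits Alternative holds for the mapping class group of the sphere
minus a Cantor set. Nor do we answer the corresponding question for homeomorphisms of closed surfaces,
although Theorem~\ref{ThmMain} gives a counterexample on a compact space that is a surface away from a
Cantor set. In infinite genus, we have not treated surfaces that are not self-similar and have no finite orbit
of ends. Finally, our actions on the ends are not minimal, because $Y$ is a proper closed invariant subset
of~$K$. It would be interesting to know whether they can be made minimal.

\end{document}
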